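\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}

\begin{document}
\title{Short proofs of finite time singularity for the nematic liquid crystal flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of the two blow-up theorems of Huang, Lin, Liu and Wang for the nematic liquid crystal flow in dimension three. The axisymmetric example is obtained from one explicit subsolution. The topological example is obtained from the Poincar\'e inequality and one integration by parts, with no $\epsilon$-regularity theory. The second argument also removes the assumption of small energy and bounds the lifespan by an explicit multiple of the square of the initial energy.
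\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain and let $\mu,\lambda,\gamma>0$. We study the loss of smoothness for the nematic liquid crystal flow
\begin{equation}\label{lc}
\begin{cases}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla P=-\lambda\nabla\cdot\cS(d),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\gamma\,\tau(d),
\end{cases}
\end{equation}
in $\Omega\times(0,T)$. The unknowns are the velocity $u\in\R^3$, the pressure $P\in\R$ and the director $d\in\Sp$. The stress tensor and the tension field of $d$ are
$$
\cS(d)_{ij}=\langle\pa_id,\pa_jd\rangle-\tfrac12|\nabla d|^2\delta_{ij},
\qquad \tau(d)=\Delta d+|\nabla d|^2d.
$$
Since $|d|=1$, the vector $\tau(d)$ is the part of $\Delta d$ tangent to $\Sp$, and hence
\begin{equation}\label{divS}
(\nabla\cdot\cS(d))_j=\langle\Delta d,\pa_jd\rangle=\langle\tau(d),\pa_jd\rangle .
\end{equation}
A \emph{smooth solution on $[0,T)$} will mean a solution that is $C^\infty$ on $\overline\Omega\times(0,T)$, with $u$, $d$ and $\nabla d$ continuous on $\overline\Omega\times[0,T)$. This class contains the solutions that are $C^\infty$ up to $t=0$. A solution \emph{blows up at} $T_0<\infty$ if $[0,T_0)$ is its maximal interval of existence. We write $B_1^n$ for the unit ball of $\R^n$.

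Lin \cite{Lin} introduced \eqref{lc} as a reduced form of the theory of Ericksen \cite{Er} and Leslie \cite{Le}. The results on singularities closest to this paper are the following.
\begin{itemize}
\item[1.] For the heat flow of harmonic maps, blow-up in dimensions at least three was found by Coron--Ghidaglia \cite{CG}. Chen--Ding \cite{CD} derived it from nontrivial topology and small energy. In dimension two, Chang--Ding--Ye \cite{CDY} proved blow-up by means of a collapsing subsolution. A quantitative form of their subsolution is used in the recent work of Xiang \cite{Xi}.
\item[2.] For the Landau--Lifshitz--Gilbert equation in dimensions three and four, Ding--Wang \cite{DW} proved blow-up using regularity estimates on time slices.
\item[3.] For \eqref{lc}, Huang--Lin--Liu--Wang \cite{HLLW} gave two examples, the first modelled on \cite{CDY} and the second on \cite{DW}. Huang--Wang \cite{HW} followed the same scheme for a more general Ericksen--Leslie system. Singular solutions in dimension two were built by gluing by Lai--Lin--Wang--Wei--Zhou \cite{LLWWZ}.
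\end{itemize}

We reprove both main theorems of \cite{HLLW}. The first statement below contains \cite[Theorem 1.1]{HLLW}.

\begin{theorem}\label{main1}
Let $\Omega=B_1^2\times(0,1)$, $b>\pi$ and $k=\gamma(b-\pi)/24$. Let $\va_0\in C^\infty([-1,1])$ be an odd function with
\begin{equation}\label{data}
\va_0(1)=b,\qquad \va_0(r)\ge2\arctan(r/k^2)+(b-\pi)r^{3/2}\quad\text{for }0\le r\le1;
\end{equation}
for example, $\va_0(r)=2\arctan(r/k^2)+\big(b-2\arctan(1/k^2)\big)r$. With $r=\sqrt{x^2+y^2}$, put
$$
u_0=(x,y,-2z),\qquad d_0=\Big(\frac xr\sin\va_0(r),\ \frac yr\sin\va_0(r),\ \cos\va_0(r)\Big).
$$
Then \eqref{lc}, under the conditions
\begin{equation}\label{ibc1}
\begin{cases}
(u,d)=(u_0,d_0)&\text{at }t=0,\\
u=u_0&\text{on }\pa\Omega,\\
d=d_0&\text{on }\pa B_1^2\times[0,1],\\
\pa_zd=0&\text{on }B_1^2\times\{0,1\},
\end{cases}
\end{equation}
has a short time smooth solution, and $(u,d)$ is unique. This solution blows up at a time $T_0\in(0,1]$, and $\|\nabla d(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_0$.
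\end{theorem}

The strategy here remains that of \cite{CDY,HLLW}: the velocity stays equal to $u_0$, and the angle $\va$ of the director is compared with a collapsing harmonic map plus a correction. Two changes shorten the work.
\begin{itemize}
\item[1)] The correction is a multiple of $r^{3/2}$, in place of a second harmonic profile. The nonlinearity is then handled by the Lipschitz bound for the sine alone, and the correction need not be small.
\item[2)] The standard substitution $\va=r\psi$ gives a scalar heat equation with smooth coefficients. The solution is therefore symmetric by construction, and there is no second angle to eliminate.
\end{itemize}

\begin{remark}\label{linear}
If $k\ge1$, then $\va_0(r)=br$ satisfies \eqref{data}, because $2\arctan(r/k^2)\le2r$. For $\gamma=1$ one may thus take $\va_0(r)=9\pi r$.
\end{remark}

For the second theorem let $\e=(0,0,1)$. Consider a continuous map $d:\overline{B_1^3}\to\Sp$ with $d=\e$ on $\pa B_1^3$. We call it \emph{topologically nontrivial} if it cannot be deformed to the constant $\e$ through continuous maps into $\Sp$ that equal $\e$ on $\pa B_1^3$.

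\begin{theorem}\label{main2}
Let $(u,d,P)$ be a smooth solution of \eqref{lc} in $B_1^3$ on $[0,T)$, with
\begin{equation}\label{ibc2}
(u,d)|_{t=0}=(u_0,d_0),\qquad (u,d)|_{\pa B_1^3}=(0,\e).
\end{equation}
If $d_0$ is topologically nontrivial, then
\begin{equation}\label{life}
T\le\frac{9}{\pi^6\gamma}\Big(\int_{B_1^3}\big(\lambda^{-1}|u_0|^2+|\nabla d_0|^2\big)\Big)^2 .
\end{equation}
Thus the short time smooth solution always blows up in finite time. It blows up before time $1$ if
\begin{equation}\label{small}
\frac12\int_{B_1^3}\big(|u_0|^2+|\nabla d_0|^2\big)\le\epsilon_0^2:=4\sqrt\gamma\,\min\{1,\lambda\}.
\end{equation}
\end{theorem}

The last assertion is \cite[Theorem 1.3]{HLLW}, with $\epsilon_0=2$ in the normalization $\lambda=\gamma=1$ used there. The proof in \cite{HLLW} selects a time at which both energy and tension are small, and proves a H\"older estimate for $d$ up to the boundary. That estimate takes interior and boundary monotonicity formulas, a Helmholtz decomposition, Hardy--BMO duality, a reflection, a compactness argument and an iteration.

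Our main simplification is that no modulus of continuity is needed. A topologically nontrivial map, extended by $\e$, has mean value zero on some ball. The Poincar\'e inequality bounds the energy in that ball from below, and one integration by parts bounds it from above. The outcome is the scale invariant inequality
\begin{equation}\label{gap}
\int_{B_1^3}|\tau(d)|\,|\nabla d|\ge\frac{\pi^3}{6},
\end{equation}
which forces the square of the energy to decrease at a fixed rate.

\begin{remark}
a) The two ingredients of \eqref{gap} are classical in nature. Deforming a map through its averages goes back to Schoen--Uhlenbeck \cite{SU} and Brezis--Nirenberg \cite{BN}. See Park--Schikorra \cite[Lemma 3.1]{PS} for the principle that small mean oscillation implies trivial topology. The integration by parts is a Pohozaev identity with a favorable boundary term, as in the nonexistence results of Karcher--Wood \cite{KW}. It gives a global form of the monotonicity inequalities in \cite{DW,HLLW}. What we add is that the two together replace the regularity theory and make smallness unnecessary.

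b) Theorem \ref{main2} applies to every smooth solution, so its proof uses no existence theory. The short time solution considered in \cite{HLLW} is obtained there from \cite{LLW}.

c) Since $\pi_3(\Sp)\ne0$, there are smooth topologically nontrivial maps $d_0$ equal to $\e$ near $\pa B_1^3$. Extend such a map by $\e$ and replace it by $d_0(\x/\delta)$, where $0<\delta<1$. This preserves the homotopy class and multiplies the Dirichlet energy by $\delta$, so \eqref{small} can be met.
\end{remark}

Section 2 reduces the first problem to a scalar equation, and Section 3 solves it for a short time. Theorem \ref{main1} is proved in Section 4. Section 5, which is independent of Sections 2--4, proves Theorem \ref{main2}.

\section{The axisymmetric reduction of (\ref{lc})}

Let $\e^r,\e^\theta,\e^3$ be the orthonormal frame of the cylindrical coordinates $(r,\theta,z)$, and set
$$
L\va=\va_{rr}+\frac{\va_r}{r}-\frac{\sin2\va}{2r^2}.
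$$
We use the ansatz of \cite{HLLW}, which can be verified directly.

\begin{lemma}\label{reduce}
Suppose that $\va(r,t)$ is smooth, odd in $r$, and satisfies
\begin{equation}\label{scalar}
\va_t+r\va_r=\gamma L\va,\qquad 0<r<1.
\end{equation}
Then a solution of \eqref{lc} is given by
\begin{equation}\label{ansatz}
u=(x,y,-2z),\quad d=\sin\va\,\e^r+\cos\va\,\e^3,\quad
P=-\frac{|u|^2}{2}-\lambda\int_0^r(\va_rL\va)(s,t)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The functions $r^{-1}\sin\va$, $\cos\va$ and the integral in \eqref{ansatz} are smooth and even in $r$. So $d$ and $P$ are smooth across the axis, and it suffices to compute for $r>0$. With $\mathbf n=\cos\va\,\e^r-\sin\va\,\e^3$ we have
$$
d_t=\va_t\mathbf n,\quad d_r=\va_r\mathbf n,\quad d_\theta=\sin\va\,\e^\theta,\quad d_z=0,
$$
$$
\Delta d=\Big(\va_{rr}+\frac{\va_r}{r}\Big)\mathbf n-\va_r^2\,d-\frac{\sin\va}{r^2}\,\e^r .
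$$
Hence $\tau(d)=(L\va)\mathbf n$ and $u\cdot\nabla d=r\va_r\mathbf n$, so the equation for $d$ is \eqref{scalar}. By \eqref{divS}, $\nabla\cdot\cS(d)=(\va_rL\va)\e^r$. Finally, $u_t=\Delta u=0$, $\nabla\cdot u=0$ and $u\cdot\nabla u=\nabla|u|^2/2$, which gives the other two equations.
\end{proof}

\section{Short time existence and uniqueness}

We use the textbook local theory of scalar semilinear heat equations, in the following form (see \cite[Chapter 7]{Lu}, and \cite[Chapter IV]{LSU} for regularity). Let $D$ be a ball. Let the vector field $V$ and the function $\psi_0$ be smooth on $\overline D$, and let $N$ be smooth on $\overline D\times\R$. Then the problem
$$
\psi_t=\gamma\Delta\psi+V\cdot\nabla\psi+N(\xi,\psi),\qquad \psi=\psi_0\ \text{ at }t=0\text{ and on }\pa D,
$$
has a unique maximal solution $\psi\in C^\infty(\overline D\times(0,T_0))$ with $\psi,\nabla\psi\in C(\overline D\times[0,T_0))$. If $T_0<\infty$, then $\|\psi(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_0$.

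\begin{lemma}[local existence]\label{exist}
Let $\va_0\in C^\infty([-1,1])$ be odd. There are $T_0\in(0,\infty]$ and a solution $\va$ of \eqref{scalar}, with $\va,\va_r\in C([0,1]\times[0,T_0))$ and
$$
\va(r,0)=\va_0(r),\qquad\va(0,t)=0,\qquad\va(1,t)=\va_0(1),
$$
such that \eqref{ansatz} is a smooth solution of \eqref{lc}, \eqref{ibc1} on $[0,T_0)$. If $T_0<\infty$, then $\|\nabla d(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_0$.
\end{lemma}

\begin{proof}
Write $\va=r\psi$ and regard $\psi$ as a radial function of $\xi\in B_1^4$, with $r=|\xi|$. Then \eqref{scalar} becomes
\begin{equation}\label{lift}
\psi_t+\xi\cdot\nabla\psi+\psi=\gamma\big(\Delta\psi+4\psi^3G(2|\xi|\psi)\big),\qquad G(s)=\frac{s-\sin s}{s^3}.
\end{equation}
The nonlinearity is smooth because $G$ is even and entire. The datum $\psi_0=\va_0(|\xi|)/|\xi|$ is smooth because $\va_0$ is odd. The maximal solution $\psi$ is radial by uniqueness, and Lemma \ref{reduce} applies to $\va=r\psi$ for $t>0$. Since $d$ is a smooth function of $(x,y,\psi)$, both $d$ and $\nabla d$ are continuous up to $t=0$, and \eqref{ibc1} holds. The last assertion follows from $\sup|\psi|\le\sup|\va_r|\le\sup|\nabla d|$.
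\end{proof}

\begin{lemma}[uniqueness]\label{unique}
Two smooth solutions of \eqref{lc}, \eqref{ibc1} have the same $(u,d)$ as long as both exist.
\end{lemma}

\begin{proof}
Let $v,w,q$ be the differences of the velocities, directors and pressures. On a compact time interval $[0,T]$, both solutions have bounded $u$ and $\nabla d$. Therefore
$$
v_t-\mu\Delta v+\nabla q=\nabla\cdot F_1,\qquad w_t-\gamma\Delta w=F_2,\qquad |F_1|+|F_2|\le C(|v|+|w|+|\nabla w|).
$$
Multiply the first equation by $v$ and the second by $w+w_t$. No boundary terms arise, since $v=0$ on $\pa\Omega$ and either $w$ or its normal derivative vanishes on each face. For $Y=\frac12\int_\Omega(|v|^2+|w|^2+\gamma|\nabla w|^2)$ we get
$$
Y'+\int_\Omega\big(\mu|\nabla v|^2+|w_t|^2\big)\le\int_\Omega\big(|F_1||\nabla v|+|F_2||w+w_t|\big).
$$
Young's inequality gives $Y'\le CY$. As $Y(0)=0$, we conclude that $Y\equiv0$.
\end{proof}

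\section{An explicit subsolution and proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\va$ and $T_0$ be given by Lemma \ref{exist}. By that lemma and Lemma \ref{unique}, we only have to show that $T_0\le1$. For $0\le r\le1$ and $0\le t<1$ define
$$
f=Q+h,\qquad Q=2\arctan\frac r\beta,\qquad \beta=k^2(1-t)^2,\qquad h=(b-\pi)(e^{-t}r)^{3/2}.
$$

\medskip\noindent{\bf Claim 1.} {\it $f_t+rf_r\le\gamma Lf$ for $r>0$.}

\smallskip
We have $LQ=0$ and $|\sin(2Q+2h)-\sin2Q|\le2h$. Since $e^{3/2}<5$, it follows that
$$
\gamma Lf\ge\gamma\Big(h_{rr}+\frac{h_r}{r}-\frac h{r^2}\Big)=\frac{5\gamma h}{4r^2}\ge\frac{\gamma(b-\pi)}{4\sqrt r}=\frac{6k}{\sqrt r}.
$$
On the other hand, $h_t+rh_r=0$, $\ \beta-\beta'\le3k\sqrt\beta$, and $\beta^2+r^2\ge\max\{\beta,r\}^2\ge\beta^{1/2}r^{3/2}$. Thus
$$
f_t+rf_r=\frac{2r(\beta-\beta')}{\beta^2+r^2}\le\frac{6k}{\sqrt r}.
$$

\medskip\noindent{\bf Claim 2.} {\it $f\le\va$ on $[0,1]\times[0,T]$ for every $T<\min\{T_0,1\}$.}

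\smallskip
The inequality holds at $t=0$, at $r=0$ and at $r=1$, by \eqref{data} and $Q<\pi$. Choose $\delta>0$ such that $|f|,|\va|\le\pi/4$ on $[0,\delta]\times[0,T]$. Wherever $f>\va$,
$$
\frac{\sin2\va-\sin2f}{2r^2}\le\frac{f-\va}{\delta^2},
$$
because the left side is negative if $r\le\delta$. Fix $K>\gamma/\delta^2$ and put $w=e^{-Kt}(f-\va)$. By Claim 1,
$$
w_t+rw_r-\gamma\Big(w_{rr}+\frac{w_r}{r}\Big)<0\quad\text{wherever }w>0.
$$
At a positive maximum of $w$ the left side would be nonnegative. Hence $w\le0$, which proves the claim.

\medskip
If $T_0>1$, then Claim 2 and $f(0,t)=\va(0,t)=0$ give
$$
\va_r(0,t)\ge f_r(0,t)=\frac{2}{k^2(1-t)^2},\qquad 0\le t<1.
$$
This contradicts the continuity of $\va_r$ at $(r,t)=(0,1)$.
\end{proof}

The next remark is not needed for Theorem \ref{main1}. It recovers the more precise conclusion stated in \cite[Theorem 2.6]{HLLW}.

\begin{remark}
For $\gamma=1$ and $\va_0(r)=9\pi r$, one has $\va_r(0,t)\to\infty$ as $t\uparrow T_0$.

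To see this, note first that $G$ decreases on $(0,\infty)$. Indeed, $s^4G'(s)=3\sin s-s(2+\cos s)$, and $s-3\sin s/(2+\cos s)$ vanishes at $0$ and has derivative $(1-\cos s)^2/(2+\cos s)^2$. As $4(9\pi)^3G(18\pi)=9\pi$, the constant $\psi_0=9\pi$ is a subsolution of \eqref{lift}. Hence $\psi\ge9\pi$ and $\psi_r(1,t)\le0$.

Now consider $v=\pa\psi/\pa\xi_1$ in the half ball $\{\xi_1>0\}$. It is nonpositive on the parabolic boundary and satisfies
$$
v_t+\xi\cdot\nabla v-\Delta v+cv=8\psi^4G'(2r\psi)\,\xi_1/r\le0,
$$
with a coefficient $c$ that is bounded on compact time intervals. The maximum principle gives $\psi_r\le0$. Therefore $\va_r(0,t)=\psi(0,t)=\|\psi(t)\|_{L^\infty}\to\infty$.
\end{remark}

\section{Topologically nontrivial data and proof of Theorem \ref{main2}}

In this section $B=B_1^3$. We begin with the usual energy law.

\begin{lemma}\label{energy}
For a smooth solution of \eqref{lc}, \eqref{ibc2}, the energy $E(t)=\frac12\int_B(\lambda^{-1}|u|^2+|\nabla d|^2)$ satisfies $E'\le-\gamma\int_B|\tau(d)|^2$ for $t>0$.
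\end{lemma}

\begin{proof}
Both $u$ and $d_t$ vanish on $\pa B$. So \eqref{lc} and \eqref{divS} give
\begin{align*}
\frac{d}{dt}\,\frac1{2\lambda}\int_B|u|^2&=-\frac\mu\lambda\int_B|\nabla u|^2-\int_B\langle\tau(d),u\cdot\nabla d\rangle,\\
\frac{d}{dt}\,\frac12\int_B|\nabla d|^2&=-\int_B\langle\tau(d),d_t\rangle=-\gamma\int_B|\tau(d)|^2+\int_B\langle\tau(d),u\cdot\nabla d\rangle .
\end{align*}
Add the two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The flow is a homotopy relative to $\pa B$, so $d(t)$ is topologically nontrivial for every $t<T$. By Lemma \ref{energy}, the Cauchy--Schwarz inequality and Theorem \ref{tension} below,
$$
-(E^2)'\ge\gamma\int_B|\nabla d|^2\int_B|\tau(d)|^2\ge\gamma\Big(\int_B|\tau(d)||\nabla d|\Big)^2\ge\frac{\gamma\pi^6}{36}.
$$
As $E^2\ge0$, we obtain $T\le36E(0)^2/(\pi^6\gamma)$, which is \eqref{life}. Under \eqref{small} we have $E(0)\le4\sqrt\gamma$, and so $T\le576/\pi^6<1$.
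\end{proof}

It remains to prove \eqref{gap}, which concerns a single map.

\begin{theorem}\label{tension}
If $d\in C^2(\overline B,\Sp)$ equals $\e$ on $\pa B$ and is topologically nontrivial, then
$$
\int_B|\tau(d)||\nabla d|\ge\frac{\pi^3}{6}.
$$
\end{theorem}

Fix such a map and extend it by $\e$ to a Lipschitz map on $\R^3$. We need two lemmas.

\begin{lemma}\label{mean}
There is a ball $B_\rho(a)\subset\R^3$ with $\int_{B_\rho(a)}d=0$.
\end{lemma}

\begin{proof}
Suppose not. Then the continuous map
$$
H(\x,s)=\frac1{|B|}\int_Bd\big((1+s)\x+s\y\big)\,d\y,\qquad \x\in\overline B,\quad 0\le s\le2,
$$
never vanishes, and $H(\cdot,0)=d$. If $|\x|=1$, then $|(1+s)\x+s\y|\ge1$, so $H(\x,s)=\e$. At $s=2$ we average over a ball of volume $8|B|$, and $d=\e$ outside $B$. Hence $|H(\x,2)-\e|\le2/8$. We may therefore continue with
$$
H(\x,s)=(3-s)H(\x,2)+(s-2)\e,\qquad2\le s\le3,
$$
without meeting $0$. Now $H/|H|$ deforms $d$ to $\e$ relative to $\pa B$, a contradiction.
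\end{proof}

\begin{lemma}\label{poho}
For every ball $B_\rho(a)\subset\R^3$,
$$
\frac1{2\rho}\int_{B\cap B_\rho(a)}|\nabla d|^2\le\int_B|\tau(d)||\nabla d| .
$$
\end{lemma}

\begin{proof}
We may assume $|a|\le1$. Otherwise $a/|a|$ is closer than $a$ to every point of $B$, so moving the center there can only enlarge $B\cap B_\rho(a)$. Consider the Lipschitz vector field
$$
X(\x)=\frac{\x-a}{\max\{|\x-a|,\rho\}},\qquad |X|\le1 .
$$
Write $\cS=\cS(d)$ and let $\nu=\x$ be the outer normal of $\pa B$. By \eqref{divS} and the divergence theorem,
\begin{equation}\label{parts}
\int_B\langle\tau(d),X\cdot\nabla d\rangle=\int_{\pa B}(\cS\nu)\cdot X-\int_B\cS:\nabla X .
\end{equation}
Since $d$ is constant on $\pa B$, we have $\cS\nu=\frac12|\nabla d|^2\nu$ there. Also $X\cdot\nu\ge0$, because $|a|\le1$. So the boundary term is nonnegative.

Inside $B_\rho(a)$ we have $\nabla X=\mathbb I_3/\rho$, and outside $\nabla X=(\mathbb I_3-X\otimes X)/|\x-a|$ with $|X|=1$. In dimension three $\operatorname{tr}\cS=-\frac12|\nabla d|^2$. Thus
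$$
-\cS:\nabla X=
\begin{cases}
|\nabla d|^2/(2\rho)&\text{if }|\x-a|<\rho,\\[2pt]
|X\cdot\nabla d|^2/|\x-a|&\text{if }|\x-a|>\rho .
\end{cases}
$$
Insert this into \eqref{parts}, and discard the boundary term and the nonnegative integral over $B\setminus B_\rho(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tension}]
On a ball of radius $\rho$, every $H^1$ function $g$ with mean zero satisfies the Poincar\'e inequality $\int g^2\le(2\rho/\pi)^2\int|\nabla g|^2$; see \cite{PW,Be}. (Any other absolute constant would only change the numbers in the conclusions.) Apply it to the components of $d$ on the ball of Lemma \ref{mean}. Since $|d|=1$, and $\nabla d=0$ outside $\overline B$, Lemma \ref{poho} gives
$$
\frac{4\pi\rho^3}{3}=\int_{B_\rho(a)}|d|^2\le\frac{4\rho^2}{\pi^2}\int_{B\cap B_\rho(a)}|\nabla d|^2\le\frac{8\rho^3}{\pi^2}\int_B|\tau(d)||\nabla d| .
$$
Dividing by $8\rho^3/\pi^2$ proves Theorem \ref{tension}, and with it Theorem \ref{main2}.
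\end{proof}

\end{document}
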